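\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{claim}[Theorem]{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sE}{{\rightarrow}}
\newcommand{\sW}{{\leftarrow}}
\newcommand{\sN}{{\uparrow}}
\newcommand{\sS}{{\downarrow}}
\newcommand{\sNW}{{\nwarrow}}
\newcommand{\sSE}{{\searrow}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}
\title{Involutive Baxter permutations and bipartite planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fixed-point free Baxter involutions of size $2n$ and rooted bipartite planar maps with $n$ edges are both counted by $\frac{3\cdot 2^{n-1}}{(n+1)(n+2)}\binom{2n}{n}$. We explain this coincidence by an explicit bijection. It sends a simple statistic of the involution to the outer degree of the map, and so refines the formula of Bousquet-M\'elou and Fusy. When fixed points are allowed, we show that the number of Baxter involutions of size $N$ is asymptotic to $C(5+4\sqrt2)^{N/2}N^{-3/2}$ for an explicit constant $C$, and that the number of fixed points is asymptotically Gaussian.
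\end{abstract}
\maketitle

\section{Introduction}

A permutation is \emph{Baxter} if it avoids the patterns $2{-}41{-}3$ and $3{-}14{-}2$, in which the two middle entries must be adjacent. The symmetries of the square act on these permutations. The Baxter permutations fixed by the half-turn were counted in~\cite{FFNO}, those fixed by a diagonal reflection (the involutions) in~\cite{Fusy}, and those fixed by the quarter-turn in~\cite{Dilks}.

Let $\cF_n$ be the set of Baxter involutions of size $2n$ without fixed points. Bousquet-M\'elou found with generating functions that its cardinality is
\begin{equation}\label{eq:bn}
b_n=\frac{3\cdot 2^{n-1}}{(n+1)(n+2)}\binom{2n}{n},
\end{equation}
a result announced in~\cite[Section~8]{BBF}. Fusy~\cite{Fusy} then encoded Baxter involutions by non-intersecting triples of paths. He obtained a determinant formula for their number by fixed points and descents, and he derived~\eqref{eq:bn} as a difference of two path counts. By a theorem of Tutte~\cite{Tutte63,Tutte68}, $b_n$ is also the number of rooted bipartite (dually, Eulerian) planar maps with $n$ edges. Neither proof of~\eqref{eq:bn} accounts for this, and to our knowledge no bijection between the two families was known.

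The main result of this note is such a bijection. In a fixed-point free involution $\pi$, call a position $i$ an \emph{opener} if $\pi(i)>i$ and a \emph{closer} if $\pi(i)<i$. A closer $j$ is \emph{tight} if
\[
\{\,i\le j:\ i\text{ is a closer and }\pi(i)\le\pi(j)\,\}
\]
is an interval of integers. We obtain:
\begin{itemize}
\item a bijection (Theorem~\ref{theo:bij}) from $\cF_n$ to rooted bipartite planar maps with $n$ edges, under which an involution with $k$ tight closers becomes a map of outer degree $2k$;
\item refinements of~\eqref{eq:bn} (Theorems~\ref{theo:multi} and~\ref{theo:bi}). For instance, for $1\le k<n$ the number of involutions in $\cF_n$ with $k$ tight closers is
\[
\frac{k}{n(n-k)}\binom{2k}{k}\sum_{j=0}^{n-k-1}\binom{n+j+1}{j}\binom{2n-2k}{n-k-1-j};
\]
\item the asymptotic number of all Baxter involutions of size $N$, and a central limit theorem for their number of fixed points (Theorem~\ref{theo:fix}). The formula of~\cite{Fusy} gives this total as a triple sum of determinants.
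\end{itemize}
By~\cite[Section~2]{Fusy}, $\cF_n$ is in bijection with the acyclically oriented plane maps with $n$ edges that have one source, and whose source and sinks lie on the outer face. These orientations are therefore in bijection with bipartite maps as well.

\medskip
\noindent\emph{Outline.} We proceed as follows: (i) an involution is reduced to a word, which is an analogue of Fusy's decorated bipolar orientations; (ii) the word is encoded by a walk in the quadrant, by the method of Fran\c con and Viennot~\cite{FV,Viennot}; (iii) the walks are shown to decompose exactly as bipartite maps do under deletion of the root edge; (iv) the counting results are deduced. Step (iii) contains the main new idea. The last section, on fixed points, uses only (i), (ii) and the kernel method of~\cite{MBM}.

\section{Involutive Baxter permutations as words}\label{sec:words}

We use words whose letters are distinct integers and copies of a letter $\infty$, which is larger than every integer. A word is \emph{regular at $v$} if the letters between $v$ and $v+1$, read from $v$ towards $v+1$, consist of letters smaller than $v$ followed by letters larger than $v+1$. Either group may be empty.

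It is classical that a permutation is Baxter if and only if it is regular at every $v$. Indeed, a failure at $v$ amounts to a forbidden pattern with $v$ and $v+1$ in the roles of $2$ and $3$. Conversely, given any forbidden pattern, run through the values from its $2$ to its $3$. At some point one passes from one side of the adjacent pair to the other, which gives such a $v$.

For an involution $\pi$, call $(d,e)$ an \emph{obstruction} if
\[
\pi(d+1)\le e<\pi(d)\qquad\text{and}\qquad \pi(e)\le d<\pi(e+1).
\]
Since $\pi=\pi^{-1}$, these inequalities force $\pi(d),\pi(d+1)\notin\{e,e+1\}$. So an obstruction makes $\pi$ irregular both at $d$ and at $e$. Conversely, a failure of regularity at $v$, witnessed by the positions $i,i+1$, gives the obstruction $(i,v)$ or $(v,i)$. Thus $\pi$ is Baxter if and only if it has no obstruction.

A \emph{Baxter word} of size $n$ is a word $\omega=\omega_1\infty\,\omega_2\infty\cdots\infty\,\omega_r$ such that
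\begin{itemize}
\item the \emph{blocks} $\omega_j$ are nonempty and $\omega_1\cdots\omega_r$ is a permutation of $1,\dots,n$;
\item the letter $n$ lies in $\omega_r$;
\item $\omega$ is regular at every $v<n$.
\end{itemize}
A \emph{record} is a finite letter larger than all the finite letters on its left.

\begin{claim}\label{cl:word}
Consider a letter $\infty$ of a Baxter word. Let $a$ and $a'$ be its left and right neighbours, and let $h$ be the largest finite letter on its left. Then $a'$ is a record, and all of $a,a+1,\dots,h$ lie on the left of this $\infty$.
\end{claim}
\begin{proof}
As $n$ is on the right, there is $v\ge h$ with $v$ on the left and $v+1$ on the right. If $a'<h$, then from $v$ towards $v+1$ we read $\infty$ and then $a'<v$, which is forbidden. Similarly, if a letter of $(a,h)$ is on the right, there is $v>a$ with $v$ on the right and $v+1$ on the left. From $v$ towards $v+1$ we then read $\infty$ followed by $a<v$.
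\end{proof}

Let $\pi$ be any fixed-point free involution, with openers $o_1<\dots<o_n$. The positions $1,\dots,2n$ split into maximal runs, alternately of openers and of closers, say $r$ of each. Give the closer $\pi(o_v)$ the label $v$. Let $\omega_j$ be the sequence of labels in the $j$th run of closers, and put $\omega(\pi)=\omega_1\infty\cdots\infty\,\omega_r$. For example,
\begin{equation}\label{eq:ex}
\pi=5\ 12\ 10\ 6\ 1\ 4\ 9\ 11\ 7\ 3\ 8\ 2\qquad\text{gives}\qquad\omega(\pi)=1\,4\,\infty\,5\,3\,6\,2 .
\end{equation}

\begin{Lemma}\label{lem:word}
The mapping $\pi\mapsto\omega(\pi)$ is a bijection from $\cF_n$ to Baxter words of size $n$.
\end{Lemma}
\begin{proof}
Let $h_j$ be the number of openers in the first $j$ runs of openers. All letters of $\omega_1\cdots\omega_j$ are at most $h_j$. Consider the condition
\begin{quote}
(V) for each $j<r$, the letter $h_j$ lies in $\omega_j$, and the first letter of $\omega_{j+1}$ exceeds $h_j$.
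\end{quote}
Under (V) we have $h_j=\max\omega_j$, so $\omega(\pi)$ determines $\pi$. Conversely, in a Baxter word every block starts with a record, by Claim~\ref{cl:word}. Setting $h_j=\max\omega_j$ then shows that the word comes from exactly one fixed-point free involution satisfying (V).

Every $\pi\in\cF_n$ satisfies (V). To see this, let $e$ be the last position of the $j$th run of closers, with $j<r$. If $h_j\notin\omega_j$, let $d$ be the last opener before $e$. If the first letter of $\omega_{j+1}$ is at most $h_j$, let $d+1$ be the first closer after $e$. In either case $(d,e)$ is an obstruction.

It remains to show that, under (V), $\pi$ is Baxter if and only if $\omega=\omega(\pi)$ is regular at every $v<n$. (The condition $n\in\omega_r$ is automatic.) We use two observations.

(a) If $v$ is not one of the $h_j$, then $o_{v+1}=o_v+1$. Every opener $i$ between $\pi(o_v)$ and $\pi(o_{v+1})$ has $\pi(i)>i>o_{v+1}$. Hence $\omega$ is regular at $v$ if and only if $\pi$ is regular at $o_v$.

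(b) If $v=h_j$ with $j<r$, let $e=o_{v+1}-1$ be the end of the $j$th run of closers. The letter $v$ is the maximum of $\omega_j$, and $v+1$ lies in a later block. Hence $\omega$ is regular at $v$ if and only if
\begin{equation}\label{eq:valley}
\pi(i)>e+1\quad\text{for all } e<i<\pi(e+1).
\end{equation}

Suppose that $\pi$ is Baxter. In (b), position $e+1$ lies between $\pi(e)$ and $\pi(e+1)$ and carries a value larger than $e+1$. So regularity at $e$ gives~\eqref{eq:valley}. Together with (a), this shows that $\omega$ is a Baxter word.

Suppose now that $\omega$ is a Baxter word. By (a), $\pi$ is regular at $i$ whenever $i$ and $i+1$ are both openers. For $e$ as in (b), we have $\pi(i)<e$ for all $\pi(e)<i\le e$. This is clear if $i$ is a closer, and it follows from the second assertion of Claim~\ref{cl:word} if $i$ is an opener. With~\eqref{eq:valley}, it shows that $\pi$ is regular at every closer followed by an opener.

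Assume that $(d,e)$ is an obstruction. Then $\pi$ is irregular at $e$. Moreover $e$ is not an opener followed by a closer, since $\pi(e)<\pi(e+1)$. So $e$ and $e+1$ are both closers. It follows that $d<\pi(e+1)\le e<\pi(d)$, so $d$ is an opener. As $\pi$ is irregular at $d$, the position $d+1$ is a closer. By (V), or trivially for the last run, $\pi(d)$ lies in the run of closers starting at $d+1$. Hence $e+1$ lies in that run too, and $\pi(e+1)\le d$. This is a contradiction.
\end{proof}

\section{Encoding by walks}

Our walks start at the origin and use eight steps:
\begin{gather*}
\sE=(1,0),\quad \sW=(-1,0),\quad \sN=(0,1),\quad \sS=(0,-1),\\
\sSE=(1,-1),\quad \sNW=(-1,1),
\end{gather*}
and two distinct null steps $\sL$ and $\sR$. A walk is identified with its sequence of steps. For $n\ge1$, let $\cQ_n$ be the set of walks with $n-1$ steps that stay in the quadrant $\{x,y\ge0\}$ and end on the axis $\{x=0\}$. We call $n$ the \emph{size}, and we put $\cQ=\bigcup_{n\geq 1}\cQ_n$. The \emph{height} of a point is its ordinate. A \emph{contact} is a time in $\{0,\dots,n-1\}$ at which the height is $0$.

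Let $\omega$ be a Baxter word of size $n$, and let $1\le v\le n$. The \emph{islands} at level $v$ are the maximal factors of $\omega$ with all letters at most $v$. Let $I$ be the island containing $v$. Let $x_v$ be the number of islands on the right of $I$, and $y_v$ the number on its left.

Regularity at $v$ says exactly that $v+1$ lies in one of the two gaps bordering $I$. Inside this gap, $v+1$ may touch $I$, the island $I'$ at the other end of the gap, both, or neither. These eight cases give the following values of $(x_{v+1}-x_v,\,y_{v+1}-y_v)$:
\begin{center}
\begin{tabular}{l|cccc}
$v+1$ touches & $I$ only & $I'$ only & both & neither\\\hline
left gap & $\sL$ & $\sSE$ & $\sS$ & $\sE$\\
right gap & $\sR$ & $\sNW$ & $\sW$ & $\sN$
\end{tabular}
\end{center}
We have $x_1=y_1=0$. The islands at level $n$ are the blocks, so $x_n=0$. We thus obtain a walk in $\cQ_n$. For the word in~\eqref{eq:ex} it is $\sN\,\sE\,\sSE\,\sNW\,\sW$.

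Conversely, given a walk in $\cQ_n$, the table tells how to insert $2,\dots,n$ successively into a list of islands, starting from the single island $1$. A step can be performed if and only if $I'$ exists when it is needed, and this is exactly the quadrant condition. Separating the final islands by letters $\infty$ gives the unique Baxter word with that walk.

Finally, the closer labelled $v$ is tight if and only if no island at level $v$ lies on the left of $I$, that is, $y_v=0$. With Lemma~\ref{lem:word} we get:

\begin{Lemma}\label{lem:walk}
There is a bijection between $\cF_n$ and $\cQ_n$, under which
\begin{center}
\begin{tabular}{rcl}
$k$ tight closers & $\leftrightarrow$ & $k$ contacts,\\
$r$ blocks in $\omega(\pi)$ & $\leftrightarrow$ & final height $r-1$.
\end{tabular}
\end{center}
\end{Lemma}

\section{From walks to bipartite maps}

We first recall Tutte's decomposition~\cite{Tutte68}. A planar map is \emph{rooted} by marking a corner of its outer face. The \emph{root edge} is the first edge met when following the outer contour from that corner, with the outer face on the right. For a rooted bipartite map $M$, let $|M|$ be its number of edges and $2c(M)$ its outer degree. The map $\circ$ reduced to a vertex has $|{\circ}|=c(\circ)=0$. There are two ways of adding a root edge.
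\begin{itemize}
\item The \emph{join} $J(M_1,M_2)$ is obtained by drawing an edge from the root corner of $M_1$ to that of $M_2$.
\item For $1\le k\le c(M)$, the \emph{lift} $\Lambda(M,k)$ is obtained by drawing an edge from the root corner of $M$ so as to enclose the first $2(c(M)-k)+1$ sides of the outer contour. This creates an inner face of degree $2(c(M)-k+1)$.
\end{itemize}
Every rooted bipartite map other than $\circ$ is produced exactly once: by a join if its root edge is a bridge, and by a lift otherwise. Moreover
\begin{equation}\label{eq:rules}
\begin{aligned}
|J(M_1,M_2)|&=|M_1|+|M_2|+1, &\quad c(J(M_1,M_2))&=c(M_1)+c(M_2)+1,\\
|\Lambda(M,k)|&=|M|+1, & c(\Lambda(M,k))&=k.
\end{aligned}
\end{equation}

We now define operations on walks with the same properties. For $w\in\cQ$, let $|w|$ be its size, $c(w)$ its number of contacts and $h(w)$ its final height. We adjoin to $\cQ$ a formal element $\circ$ with $|{\circ}|=c(\circ)=0$. It differs from the walk $\varepsilon$ with no step, for which $|\varepsilon|=c(\varepsilon)=1$.

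If $c(w)\ge2$, the \emph{key} of $w$ is the step that ends at its last contact. It is one of $\sL,\sR,\sW,\sE,\sSE,\sS$. Joins will produce the first three keys and lifts the last three.

\subsection*{Joining two walks}
A sequence of steps is \emph{rising} if each of its nonempty prefixes has positive vertical displacement. For $0\le i\le h(w)$ there is a unique factorization $w=pq$ in which $p$ ends at height $i$ and $q$ is rising. It is obtained by cutting at the last visit to height $i$, and we call it the \emph{$i$-cut} of $w$. All contacts of $w$ occur along $p$. We write $\overline w$ for $w$ run backwards: the order of the steps is reversed and each step is replaced by its opposite, with $\sL$ and $\sR$ left unchanged.

Put $J(\circ,\circ)=\varepsilon$. If $w\in\cQ$ has $0$-cut $pq$, put
\[
J(w,\circ)=p\,\sL\,q,\qquad J(\circ,w)=p\,\sR\,q .
\]
For $w_1,w_2\in\cQ$, the walk that ends lower is run backwards inside the other one:
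\[
J(w_1,w_2)=\begin{cases}
p\ \sE\ \overline{w_2}\ \sW\ q&\text{if }h(w_1)\ge h(w_2),\\[2pt]
p\ \sSE\ \overline{w_1}\ \sW\ q&\text{if }h(w_1)<h(w_2).
\end{cases}
\]
Here $pq$ is the $h(w_2)$-cut of $w_1$ in the first case, and the $(h(w_1)+1)$-cut of $w_2$ in the second.

\begin{claim}\label{cl:join}
The mapping $J$ is a bijection from $(\cQ\cup\{\circ\})^2$ to the set formed by $\varepsilon$ and the walks of $\cQ$ with key $\sL$, $\sR$ or $\sW$. It satisfies~\eqref{eq:rules}.
\end{claim}
\begin{proof}
The pairs that involve $\circ$ clearly give $\varepsilon$ and the walks with a null key, once each, and they satisfy~\eqref{eq:rules}.

Let $w_1,w_2\in\cQ$. Let $u$ be the one that is run backwards, and let $a$ be the final abscissa of $p$. In both cases the step after $p$ leads to $(a+1,h(u))$. The factor $\overline u$ then traces backwards the translate of $u$ by $(a+1,0)$. So it stays in $\{x>a,\ y\ge0\}$, has $c(u)$ contacts (ends included), and stops at $(a+1,0)$. The step $\sW$ gives one more contact, at $(a,0)$. From there $q$ runs through the same abscissas as in $pq$, and it makes no further contact because it is rising. Hence $J(w_1,w_2)$ is in $\cQ$, has key $\sW$, and satisfies~\eqref{eq:rules}.

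Conversely, let $w\in\cQ$ have key $\sW$, going from $(a+1,0)$ to $(a,0)$. Cut $w$ at its last visit to abscissa $a$ before the key. Such a visit exists because $w$ starts at abscissa $0$. We get
\[
w=p\ s\ \overline u\ \sW\ q,\qquad s\in\{\sE,\sSE\},
\]
where $q$ is rising and $\overline u$ stays in $\{x>a\}$. By the previous paragraph, any preimage of $w$ must induce this factorization. The factor $\overline u$ goes from abscissa $a+1$ to the point $(a+1,0)$, so $u\in\cQ$. Also $pq\in\cQ$, since $p$ ends at abscissa $a$ and $q$ is rising.

If $s=\sE$, then $p$ ends at height $h(u)$. Thus $h(pq)\ge h(u)$ and $w=J(pq,u)$. If $s=\sSE$, then $p$ ends at height $h(u)+1$. Thus $h(pq)>h(u)$ and $w=J(u,pq)$.
\end{proof}

\subsection*{Lifting a walk}
Let $w\in\cQ$ and $1\le k\le c(w)$. Put $\Lambda(w,1)=\sN\,w$. For $k\ge2$ write $w=p\,s\,m$, where $s$ is the step that ends at the $k$th contact.
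\begin{enumerate}
\item If $s\in\{\sE,\sL,\sSE,\sS\}$, then $\Lambda(w,k)$ is obtained by replacing $s$ with two steps:
\[
\sE\ \mapsto\ \sE\,\sN,\qquad \sL\ \mapsto\ \sE\,\sNW,\qquad \sSE\ \mapsto\ \sSE\,\sN,\qquad \sS\ \mapsto\ \sSE\,\sNW .
\]
\item If $s\in\{\sR,\sW\}$, write $m=m'q$, where $q$ is the part of $w$ after its last contact. Put
\[
\Lambda(w,k)=p\ s^+\,m'\ \sS\ q,\qquad\text{where }\ \sR^+=\sN\ \text{ and }\ \sW^+=\sNW .
\]
\end{enumerate}

\begin{claim}\label{cl:lift}
The mapping $\Lambda$ is a bijection from $\{(w,k):w\in\cQ,\ 1\le k\le c(w)\}$ to the set of walks in $\cQ\setminus\{\varepsilon\}$ that have a single contact or have key $\sE$, $\sSE$ or $\sS$. It satisfies~\eqref{eq:rules}.
\end{claim}
\begin{proof}
In all cases one step is added. A walk of $\cQ\setminus\{\varepsilon\}$ with a single contact starts with $\sN$ and then stays at height at least $1$. So these walks are exactly the $\Lambda(w,1)$.

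In case (1), the first new step ends at height $0$ and the second at height $1$. Their sum is $s+(0,1)$, so $m$ is raised by one unit. The result is therefore in $\cQ$, with $k$ contacts and key $\sE$ or $\sSE$.

Conversely, a key $\sE$ or $\sSE$ ends at a positive abscissa, so it is not the last step. It is followed by $\sN$ or $\sNW$, after which the height stays positive. Each of the four possible pairs occurs once in the rule. Undoing the replacement lowers the rest of the walk by one unit and gives the unique preimage.

In case (2), $p$ ends at the $(k-1)$th contact of $w$. The factor $m'$, which went from height $0$ to height $0$, is raised by one unit. The step $\sS$ then creates the $k$th contact, and $q$ is not moved. The result is in $\cQ$, with $k$ contacts and key $\sS$.

Conversely, if the key is $\sS$, the part of the walk between its last two contacts is $s^+m'\,\sS$, where $s^+\in\{\sN,\sNW\}$ and $m'$ stays at height at least $1$. Replacing this part by $s\,m'$ gives the unique preimage.
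\end{proof}

By Claims~\ref{cl:join} and~\ref{cl:lift}, every walk in $\cQ$ is produced exactly once, by a join or by a lift, from objects of smaller size. So we can associate a map $\Theta(w)$ with each walk $w$ by setting $\Theta(\circ)=\circ$ and
\[
\Theta(J(w_1,w_2))=J(\Theta(w_1),\Theta(w_2)),\qquad \Theta(\Lambda(w,k))=\Lambda(\Theta(w),k).
\]
By~\eqref{eq:rules} and induction on the size, $\Theta$ is well defined and preserves $|\cdot|$ and $c$. The same recursion, read from maps to walks, defines its inverse. An object of size $n$ is built by $n$ operations, each of which can be done or undone in linear time. Composing with Lemma~\ref{lem:walk}, we obtain:

\begin{Theorem}[bijection with bipartite maps]\label{theo:bij}
For $1\le k\le n$, there is an explicit bijection between fixed-point free Baxter involutions of size $2n$ with $k$ tight closers, and rooted bipartite planar maps with $n$ edges and outer degree $2k$. It can be computed in both directions with $O(n^2)$ elementary operations.
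\end{Theorem}

For $n=2$, the involutions $4321$, $3412$, $2143$ give the walks $\sL$, $\sR$, $\sN$. The corresponding maps are the two rooted trees with two edges and the double edge. The involution in~\eqref{eq:ex} has two tight closers, at positions $5$ and $6$, and its walk is
\[
\sN\,\sE\,\sSE\,\sNW\,\sW=\Lambda(\sN\,\sE\,\sS\,\sW,\,2)=\Lambda(J(\sN,\sN),2).
\]
Its map consists of two double edges joined by an edge, together with a root edge that closes a face of degree $4$.

\section{Counting}

Theorem~\ref{theo:bij} and Tutte's enumeration of bipartite maps give~\eqref{eq:bn} again. We now refine this formula. For $\pi\in\cF_n$, let $d_i(\pi)$ be the number of lifts $\Lambda(w,k)$ with $c(w)-k+1=i$ in the complete decomposition of its walk. Unlike tight closers, these parameters are defined through the decomposition. Each such lift creates an inner face of degree $2i$, so $d_i(\pi)$ is the number of these faces in the associated map.

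By Tutte's formula~\cite{Tutte62}, the number of rooted bipartite planar maps with $n$ edges and $m_i$ faces of degree $2i$ for each $i$ (outer face included) is
\[
\frac{2\,n!}{(n+2-\sum_i m_i)!}\prod_{i\ge1}\frac1{m_i!}\binom{2i-1}{i}^{m_i}.
\]
By rerooting, a fraction $km_k/n$ of them have outer degree $2k$. Hence:

\begin{Theorem}[multivariate formula]\label{theo:multi}
Let $k\geq1$ and $d_1,d_2,\ldots\ge0$ satisfy $k+\sum_i i\,d_i=n$, and put $f=\sum_i d_i$. The number of $\pi\in\cF_n$ with $k$ tight closers and $d_i(\pi)=d_i$ for all $i$ is
\[
k\binom{2k}{k}\frac{(n-1)!}{(n+1-f)!}\prod_{i\ge1}\frac1{d_i!}\binom{2i-1}{i}^{d_i}.
\]
\end{Theorem}

Let $b_{n,k}$ be the number of $\pi\in\cF_n$ with $k$ tight closers. The remaining computation is standard for maps. Put
\[
\psi(z)=1+\sum_{i\ge1}\binom{2i-1}{i}z^i=\frac{1+(1-4z)^{-1/2}}2 .
\]
Summing over the $d_i$ with the multinomial theorem gives
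\[
b_{n,k}=\frac{k}{n(n+1)}\binom{2k}{k}\,[z^{n-k}]\,\psi(z)^{n+1}.
\]
If $X=z(1+X)^2$, then $\psi=1/(1-X)$. For $m\ge1$, Lagrange inversion yields
\[
[z^m]\psi^{n+1}=\frac{n+1}{m}\,[X^{m-1}]\,\frac{(1+X)^{2m}}{(1-X)^{n+2}}.
\]
Moreover, $\frac23\psi(3z/16)$ is the generating function of a probability law with full support on the nonnegative integers, mean $1$ and variance $9/2$. For fixed $k$, the local limit theorem therefore gives $[z^{n-k}]\psi^{n+1}\sim 8^n(3/16)^k/(2\sqrt{\pi n})$. Since $b_n\sim\frac32\,8^n/\sqrt{\pi n^5}$, we obtain:

\begin{Theorem}[bivariate formula]\label{theo:bi}
We have $b_{n,n}=\frac1{n+1}\binom{2n}{n}$ and, for $1\le k<n$,
\[
b_{n,k}=\frac{k}{n(n-k)}\binom{2k}{k}\sum_{j=0}^{n-k-1}\binom{n+j+1}{j}\binom{2n-2k}{n-k-1-j}.
\]
For fixed $k$, the ratio $b_{n,k}/b_n$ tends to $\frac k3\binom{2k}{k}\left(\frac3{16}\right)^k$ as $n\to\infty$.
\end{Theorem}

For instance, $b_4=12+15+15+14$ and $b_5=56+68+66+56+42$.

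\section{Allowing fixed points}

Let $I(t,u)$ be the generating function of all nonempty Baxter involutions, where $t$ marks the size and $u$ the number of fixed points. We take $u$ in a small complex neighbourhood of $1$.

Replace each fixed point of an involution by a \emph{short cycle} $(i,i+1)$, and mark this cycle. This is a bijection onto fixed-point free involutions with a marked subset of short cycles. It preserves the Baxter property in both directions. Indeed, $2413$ and $3142$ have no two entries that are consecutive both in position and in value. So a forbidden pattern uses at most one entry of each short cycle, and it survives contraction. Conversely, a forbidden pattern survives expansion, by choosing the two inner entries for its adjacent pair.

By (V), the short cycles of $\pi\in\cF_m$ correspond to the blocks of $\omega(\pi)$ that start with their maximum, that is, to the blocks containing exactly one record. Furthermore, Baxter words are exactly the Baxter permutations with $\infty$ inserted before an arbitrary set of records other than the first. One direction follows from Claim~\ref{cl:word}. For the other, if an inserted $\infty$ falls between $v$ and $v+1$, then the record that follows it is at least $v+1$, so regularity at $v$ is kept. (This is the word form of the decorations in~\cite[Section~2]{Fusy}.)

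Hence a Baxter permutation of size $m$ with $d$ records contributes $t^{2m}\lambda_d$ to $I$. Here $\lambda_d$ counts the compositions of $d$, with weight $1+u/t$ for each part equal to $1$. Put
\[
\delta=\sqrt{u^2+4t^2},\qquad x=\frac{\delta+u}{2t},\qquad \xi=\frac1x=\frac{\delta-u}{2t}.
\]
Then $x-\xi=u/t$ and $x+\xi=\delta/t$, and we find
\[
\sum_{d\ge0}\lambda_dz^d=\frac{1-z}{(1-(1+x)z)(1-(1-\xi)z)},\qquad
\lambda_d=\frac{x(1+x)^d+\xi(1-\xi)^d}{x+\xi}.
\]
Let $R(a)$ be the sum of $s^m a(1+a)^d$ over nonempty Baxter permutations, where $m$ is the size and $d$ the number of records. With $s=t^2$ we get
\begin{equation}\label{eq:IR}
I(t,u)=\frac t\delta\bigl(R(x)-R(-\xi)\bigr).
\end{equation}

We transform $R(x)$ by the kernel method of~\cite{MBM}. Let $Q(a,b)$ count the quadrant walks with our eight steps, where $s$ marks the number of steps and $a,b$ the coordinates of the endpoint. By Lemma~\ref{lem:walk} and the symmetry of the step set, $R(a)=sa(1+a)Q(0,a)=sa(1+a)Q(a,0)$. Removing the last step of a walk gives
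\[
\bigl(ab-s(1+a)(1+b)(a+b)\bigr)\,Q(a,b)=ab-R(a)-R(b).
\]
Let $Y$ be the power series in $s$ defined by $Y=s(1+a)(1+Y)(1+Y/a)$. The left side vanishes at the pairs $(a,Y)$, $(Y/a,Y)$ and $(Y/a,1/a)$. The alternating sum of the three resulting identities is
\[
R(a)+R(1/a)=aY-Y^2/a+Y/a^2 .
\]
The coefficients of $s^m$ in $R(a)$ and in $Y$ have degree at most $m+1$ in $a$, so we may substitute $s=t^2$ and $a=x$. Put
\[
g=t^2(1+x)(1+\xi)=t(2t+\delta),\qquad \Delta=(1-g)^2-4t^2g=1+(u^2-4)t^2-2t\delta .
\]
With $z=t^2(1+x)$, the equation for $Y$ reads $z\xi Y^2-(1-g)Y+z=0$. It gives
\[
\frac Yz=\frac{1-g-\sqrt\Delta}{2t^2g},\qquad R(x)+R(\xi)=1+\Bigl(\frac{g\delta}{t}-1\Bigr)\frac Yz .
\]
So~\eqref{eq:IR} becomes
\begin{equation}\label{eq:I}
I(t,u)=\frac{g\delta-t}{2t^2g\delta}\bigl(1-g-\sqrt\Delta\bigr)+\frac t\delta\bigl(1-R(\xi)-R(-\xi)\bigr).
\end{equation}
At $u=1$ the first fraction equals $1/(t\delta)$, and the expansion starts with $t+2t^2+4t^3+10t^4+24t^5+64t^6$.

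Consider the disc $|t|\le1/3$. On it $|\xi|<1$ and $|s|<1/8$, so $R(\pm\xi)$ is analytic. The functions $\delta$ and $2t+\delta$ are analytic and do not vanish there, the latter because $(\delta+2t)(\delta-2t)=u^2$. As $I$ is a power series in $t$, its only possible singularities in the disc are the zeros of $\Delta$. Now
\[
\Delta(t)\Delta(-t)=1-2(u^2+4)t^2+u^2(u^2-8)t^4
\]
vanishes for $t^{-2}=u^2+4\pm4\sqrt{1+u^2}$. Its only zeros in the disc are the simple zeros $\pm\rho(u)$, where
\[
\rho(u)=\bigl(u^2+4+4\sqrt{1+u^2}\bigr)^{-1/2}.
\]
At $u=1$ we have $\Delta(-\rho)=1-3\rho^2+2\rho\delta>0$. Hence, for $u$ near $1$, the point $\rho(u)$ is the only zero of $\Delta$ in the disc. It is simple, and the coefficient of $\sqrt\Delta$ in~\eqref{eq:I} does not vanish there.

Singularity analysis~\cite[Chapter~VI and Section~IX.7]{FS} now gives, uniformly for $u$ near $1$,
\[
[t^N]I(t,u)=C(u)\,\rho(u)^{-N}N^{-3/2}\bigl(1+O(1/N)\bigr),
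\]
with $C(u)$ analytic and nonzero. At $u=1$ and $t=\rho$ we have $-\rho\Delta'(\rho)=4\sqrt2\,\rho/\delta$ and $C(1)=\sqrt{-\rho\Delta'(\rho)}\big/(2\sqrt\pi\,\rho\delta)$.

By the quasi-powers theorem~\cite[Theorem~IX.8]{FS}, such an estimate implies a Gaussian limit law with mean $\mu N+O(1)$ and variance $\sigma^2N+O(1)$, provided $\sigma^2\ne0$. Here $\mu$ and $\sigma^2$ are the first two derivatives of $-\log\rho(e^\theta)$ at $\theta=0$. Computing them, we obtain:

\begin{Theorem}[involutions with fixed points]\label{theo:fix}
Let $\rho=(5+4\sqrt2)^{-1/2}$. The number of Baxter involutions of size $N$ is
\[
C\,(5+4\sqrt2)^{N/2}\,N^{-3/2}\bigl(1+O(1/N)\bigr),\qquad C=\Bigl(\frac{2}{\pi^2\rho^2(1+4\rho^2)^3}\Bigr)^{1/4}\approx0.9545 .
\]
If $X_N$ is the number of fixed points of a uniformly random Baxter involution of size $N$, then $(X_N-\mu N)/(\sigma\sqrt N)$ converges in law to a standard Gaussian variable, where
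\[
\mu=\frac{3-\sqrt2}{7},\qquad \sigma^2=\frac{31\sqrt2-16}{98}.
\]
\end{Theorem}

\end{document}
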